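# Exact expansion in non-catastrophic resonant states for one dimensional scattering from rising potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant states of a two-piece rising exponential potential are known to be free of spatial catastrophe. We show that such states carry the entire dynamics, for a wide class of rising potentials from which a classical particle escapes in finite time. They are normalizable and complete, and Wigner's time-delay is a sum of their Lorentzians with no background. The suitably grouped resonance series converges to the propagator in operator norm at all times after a critical time $t_c$, and at no time before it. If the rising side is convex and grows like $m\omega^2x^2/2$, then $t_c=\pi/\omega$. For faster growth, as in the cubic and exponential potentials, $t_c=0$. For the exponential potential we also locate all high poles, find a second string of them, and prove that no grouping is needed.

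---

One dimensional potentials that rise to $+\infty$ on the right are commonly of three kinds, according to their behavior on the left: (1) $V$ tends to a constant, (2) $V$ falls to $-\infty$ but a classical particle never reaches infinity, and (3) $V$ falls so fast that the particle escapes in finite time. Reflection is total, $r(E)=e^{i\theta(E)}$. The poles ${\cal E}_n=E_n-i\Gamma_n/2$ of $r(E)$ are the resonances, and $\tau(E)=\hbar\,d\theta/dE$ is Wigner's time-delay. Resonant states usually grow with distance, which is called spatial catastrophe, and expansions in them usually need a background integral. Our subject is the third kind of potential, where both difficulties can disappear.

Scattering from the odd parabola was solved in Ref. [1], and several two-piece rising potentials were treated in Ref. [2]. Ahmed, Prakash and Pavaskar [3] obtained $r(E)$ for

$$V(x\le0)=V_1[1-e^{-2x/a}],\qquad V(x>0)=V_2[e^{2x/b}-1],\tag{1}$$

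with $a,b,V_1,V_2>0$. They computed five poles for each of several parameter sets and compared them with the peaks of $\tau(E)$. They found no catastrophe, and expected the same for $x^{2n+1}$ and $|x|x^{2n+1}$, $n\ge1$. Ferreira and Sesma [4] later computed poles and time-delays for odd powers, and related the localization of the states to the finite escape time. Wave packets in the cubic oscillator have been propagated as sums over complex-scaled resonant states, on the assumption that these form a basis [5]. That assumption is unsafe: the eigenstates of $ix^3$ are complete but are not a Riesz basis [6].

On the mathematical side, Allakhverdiev [7] proved completeness theorems for dissipative Schrödinger operators in the limit-circle case. He used the functional model of Lax–Phillips, Sz.-Nagy–Foias and Pavlov [8], as we do. Completeness does not imply that an expansion converges. Summation in groups goes back to Lidskii [9], and a critical time for convergence is known for the complex harmonic oscillator [10]. We know of no such theorem for rising potentials.

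In this Letter, we determine when the expansion

$$e^{-iHt}g=\sum_n e^{-i{\cal E}_nt}\,\frac{\int\phi_n g\,dx}{\int\phi_n^2\,dx}\;\phi_n\tag{2}$$

in resonant states $\phi_n$ holds uniformly over all normalized wave packets $g$. Provided that $\Gamma_n\to\infty$, the critical time equals the upper limit of the time-delay at high energy. This is our main result, (III) below. It rests on completeness (I) and is evaluated by (II). We then treat the potential (1) in detail (IV) and give the exact condition for catastrophe (V).

We take $2m=1=\hbar$ and consider a real, piecewise continuous $V(x)$ with $V(+\infty)=+\infty$. We call the rising side the wall. For $x\le-\ell$ we assume that $U=-V$ is positive, $C^2$, decreasing and convex, with

$$\int_{-\infty}^{-\ell}\left(\frac{|U''|}{U^{3/2}}+\frac{U'^2}{U^{5/2}}\right)dx<\infty,\tag{3}$$

$$\int_{-\infty}^{-\ell}U^{-1/2}dx<\infty.\tag{4}$$

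Eq. (3) is the usual WKB condition, and Eq. (4) says that the escape time is finite. The class contains the potential (1), $\mathrm{sgn}(x)|x|^\alpha$ for $\alpha>2$, and all odd-degree polynomials of degree at least three with positive leading coefficient.

Two consequences will be needed as $x\to-\infty$. By (3), $U'U^{-3/2}$ has a limit, which is zero because $U^{-1/2}\to0$. By (4) and monotonicity, $U/x^2\to\infty$, so convexity gives $|U'|/\sqrt U\to\infty$.

We use the WKB theorem in the following form [11]. Let $k=\sqrt{E-V}$ be $C^2$ and non-zero on an interval, with $\mathrm{Im}\,k$ not changing sign, and let $\epsilon=\int(|V''||k|^{-3}+V'^2|k|^{-5})dx$ be finite. Then the Schrödinger equation has solutions

$$k^{-1/2}e^{\pm i\int k\,dx}(1+\epsilon_\pm),\qquad |\epsilon_\pm|,\ |\epsilon_\pm'/k|\le e^{\epsilon}-1.\tag{5}$$

For real $k$, the errors can be made to vanish at a chosen end of the interval.

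Apply this at $E=0$ and treat $E$ as a perturbation. The resulting Volterra equation has a kernel of size $U(x)^{-1/4}U(x')^{-1/4}$, so its iteration converges by (4). We obtain solutions that are entire in $E$ and have energy-independent asymptotic forms,

$$f_{\rm out},\,f_{\rm in}\sim(4U)^{-1/4}\exp\Big(\pm i\int_x^{-\ell}\sqrt U\,dx'\Big),\qquad x\to-\infty.\tag{6}$$

They carry fluxes $-1$ and $+1$, and both are square integrable on the left. The solution that decays in the wall can be normalized as

$$\psi_E=f_{\rm in}+r(E)f_{\rm out}\qquad\text{or}\qquad\phi_E=f_{\rm out}+f_{\rm in}/r(E)=(\psi_{E^*})^*.\tag{7}$$

Here $r(E)$ is meromorphic, because the wall alone has a discrete spectrum. For the potential (1) it is the amplitude of Ref. [3], up to a constant phase. The resonant states are $\phi_n=\phi_{{\cal E}_n}$.

Any $g$ with $g$ and $-g''+Vg$ in $L^2$ behaves on the left as $Af_{\rm in}+Bf_{\rm out}$. Let $H$ be $-d^2/dx^2+V$ with the outgoing condition $A=0$. We use three standard facts of Weyl's theory [12]:

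- The condition $A=B$ defines a self-adjoint operator with discrete spectrum.
- Away from the poles, $H$ has a compact resolvent with kernel $if_{\rm out}(x_<)\psi_E(x_>)$.
- Away from the poles, $\psi_E$ is analytic in $E$ as an element of $L^2$.

Integration by parts gives $2\,\mathrm{Im}\int g^*Hg\,dx=-|B|^2$. Hence every pole has $\Gamma_n>0$ and $\|\phi_n\|^2=1/\Gamma_n$. By the Lumer–Phillips theorem, $e^{-iHt}$ is a contraction semigroup for $t\ge0$.

This semigroup is the physical propagator. To see this, level the potential off at the value $V(-D)$ for $x<-D$, which gives a self-adjoint $H_D$. For $\mathrm{Im}\,E>0$, its left-decaying solution obeys $\psi'=-ik\psi$ at $x=-D$, so to the right of that point it is proportional to $f_{\rm out}+o(1)f_{\rm in}$. The Green functions therefore converge locally uniformly as $D\to\infty$. Between smooth compactly supported states, the matrix elements of $e^{-iH_Dt}$ are bounded and equicontinuous in $t$, and their Laplace transforms converge. So they tend to those of $e^{-iHt}$.

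The Wronskian $f_{\rm in}f_{\rm out}'-f_{\rm in}'f_{\rm out}$ equals $-i$. Green's formula then gives

$$\int\psi_z\,\phi_E\,dx=i\,\frac{1-r(z)/r(E)}{z-E},\qquad \mathrm{Im}\,z\ge0\ge\mathrm{Im}\,E.\tag{8}$$

Setting $E=z^*$ shows that $|r|<1$ in the upper half-plane. Letting $z\to E$ on the real axis identifies the time-delay with the dwell time, as in Ref. [13]:

$$\tau(E)=\int|\psi_E|^2dx.\tag{9}$$

To estimate (9), multiply $\psi_E$ by a constant phase to obtain a real function $\psi$, and define

$$W=\psi'^2+(E-V)\psi^2,\qquad W'=-V'\psi^2.\tag{10}$$

We have $W(x)\ge0$ whenever $V\ge V(x)$ everywhere to the right of $x$. This is obvious if $V(x)\le E$. Otherwise, comparison with a decaying exponential gives $|\psi'|\ge\sqrt{V(x)-E}\,|\psi|$. On a left half-line where the errors in (5) and $k'/k^2$ are small,

$$\psi=\sqrt{2/k}\,[\cos\vartheta+o(1)],\qquad\vartheta'=k,\qquad W=2k[1+o(1)].\tag{11}$$

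Let $E\to-\infty$, and define $X<X_1$ by $U(X)=2|E|$ and $U(X_1)=|E|/2$. For $x\le X$ we have $k^2\ge U/2$, so (11) holds by (3), and $\int_{-\infty}^X\psi^2\to0$ by (4). Since $W(X_1)\ge0$, Eq. (10) and convexity give

$$\int_X^{X_1}\psi^2dx\le\frac{W(X)}{|U'(X_1)|}\le\frac{3\sqrt{|E|}}{|U'(X_1)|}\to0.$$

Next, $\int_X^\infty[\psi'^2+(V-E)\psi^2]dx=-\psi(X)\psi'(X)=O(1)$. Here $V-E\ge-|E|$ on $[X,X_1]$ and $V-E\ge|E|/2$ beyond $X_1$. Therefore $\int_{X_1}^\infty\psi^2\le2\int_X^{X_1}\psi^2+O(1/|E|)$, and we conclude that $\tau(-\infty)=0$.

A meromorphic function that is bounded by one in the upper half-plane and uni-modular on the real axis is a Blaschke product times $e^{i\tau_0E}$, with $\tau_0\ge0$ [14]. This makes $\tau(E)\ge\tau_0$, so $\tau(-\infty)=0$ forces $\tau_0=0$. Counting poles with multiplicity, we get

$$r(E)=r(0)\prod_n\frac{1-E/{\cal E}_n^*}{1-E/{\cal E}_n},\qquad\tau(E)=\sum_n\frac{\Gamma_n}{(E-E_n)^2+\Gamma_n^2/4}.\tag{12}$$

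Let $\mathbb H^2$ be the Hardy space of the upper half-plane, with inner product $\langle F,G\rangle=\int_{\mathbb R}FG^*$, and let ${\cal K}=\mathbb H^2\ominus r\mathbb H^2$. For $\mathrm{Im}\,E\le0$ we assign

$$\phi_E\mapsto F_E(z)=\frac{i}{\sqrt{2\pi}}\,\frac{1-r(z)/r(E)}{z-E}.\tag{13}$$

The function $F_E$ is $\sqrt{2\pi}$ times the reproducing kernel of $\cal K$ at $E^*$ [8]. So, by (8), the assignment preserves inner products. The $\phi_E$ are complete, since those with real $E$ and $r(E)=1$ are the eigenfunctions for the condition $A=B$. Thus (13) extends to a unitary map of $L^2(\mathbb R)$ onto $\cal K$.

At a pole of order $\mu_n$, the functions $\partial_E^j\phi_E$ with $j<\mu_n$ satisfy the outgoing condition and form a Jordan chain of $H$. We count them among the resonant states. They are mapped to multiples of $(z-{\cal E}_n)^{-j-1}$. A function of $\cal K$ orthogonal to all of these vanishes at the zeros of $r$, with multiplicity. By (12) it lies in $r\mathbb H^2$, so it is zero. We have shown:

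**(I)** *The resonant states are normalizable and complete in $L^2(\mathbb R)$. In particular there are infinitely many poles, and they determine the time-delay exactly through (12).*

Let $P_+$ be the orthogonal projection of $L^2$ onto $\mathbb H^2$. For $\mathrm{Im}\,E<0$ we have $P_+[e^{-izt}/(z-E)]=e^{-iEt}/(z-E)$. Differentiating in $E$ and using (I), we find that on $\cal K$

$$e^{-iHt}F=P_+(e^{-izt}F).\tag{14}$$

Now let $E\to+\infty$. In this step only, suppose that the wall is $C^2$, increasing and convex for $x\ge\ell$, and that

$$\omega=\lim_{x\to+\infty}2\sqrt{V(x)}/x\tag{15}$$

exists in $[0,\infty]$. By (3) and dominated convergence, (11) holds on all of $x\le-\ell$. This region contributes at most $3\int(E+U)^{-1/2}dx\to0$ to $\tau$. On $[-\ell,\ell]$ the logarithmic derivative of $\psi'^2+E\psi^2$ is bounded by $|V|/\sqrt E$. So this interval contributes $O(E^{-1/2})$, and $W(\ell)=2\sqrt E\,[1+o(1)]$.

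In the wall $W$ is decreasing and non-negative. Define $L$ by $V(L)=(1-\delta)E$, with fixed $0<\delta<1$. Then (10) gives

$$\int_\ell^L\psi^2dx\le\frac{L\,W(\ell)}{\delta E},\qquad\int_L^\infty\psi^2dx\le\frac{W(L)}{V'(L)}.\tag{16}$$

If $\omega=\infty$, then $L=o(\sqrt E)$, and $V'(L)/\sqrt E\to\infty$ by convexity. Hence $\tau\to0$.

If $\omega<\infty$, convexity gives $V'=\omega^2x/2+o(x)$ and $V\ge cx$ for large $x$. Thus $V'(L)=O(E)$. On $[\ell,L]$, both $\epsilon$ and $k'/k^2$ are then $O(E^{-1/2})$, so (11) holds there too. Since $k$ is monotone, integration by parts gives $\int k^{-1}\cos2\vartheta\,dx=O(1/E)$. Therefore

$$\int_\ell^L\psi^2dx=[1+o(1)]\int_\ell^L\frac{dx}{k}+o(1)\ \to\ \frac2\omega\arcsin\sqrt{1-\delta}.$$

For $\omega=0$ the limit is infinite, because $L/\sqrt E\to\infty$. For $\omega>0$, the second bound in (16) tends to $(2/\omega)\sqrt{\delta/(1-\delta)}$. Letting $\delta\to0$ gives $\tau\to\pi/\omega$.

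A finite limit of $\tau$ forces the widths to grow. Indeed, $\tau(E_n)\ge4/\Gamma_n$ keeps them away from zero. As $E\to\pm\infty$, the ratio $r(E+z)/r(E)$ tends boundedly to $e^{i\tau(\pm\infty)z}$ for real $z$. By the Poisson integral, it does so locally uniformly in the upper half-plane. The limit has no zeros, so no subsequence of the $\Gamma_n$ can converge. Thus:

**(II)** *For a convex wall obeying (15), $\tau(E)\to\pi/\omega$ as $E\to+\infty$. If $\omega>0$, then also $\Gamma_n\to\infty$.*

That the harmonic wall separates growing from vanishing delays was noticed for step potentials in Ref. [15].

We return to an arbitrary wall and define

$$t_c=\limsup_{E\to+\infty}\tau(E)\ \ \text{if }\Gamma_n\to\infty,\qquad t_c=\infty\ \ \text{otherwise}.\tag{17}$$

From here on $n$ labels distinct poles, and $\Pi_n$ is the spectral projection of $H$ at ${\cal E}_n$. For a simple pole, $e^{-iHt}\Pi_ng$ is the $n$th term of (2).

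First we show that $e^{-iHt}$ is not compact for $t<t_c$. If the widths do not tend to infinity, this is clear from its eigenvalues $e^{-i{\cal E}_nt}$. Otherwise, for real $E$ put

$$h_E(z)=\frac{e^{-izt}-e^{-iEt}}{\sqrt{2\pi}\,(z-E)}.$$

Plancherel's theorem gives $P_+h_E=0$ and $\|h_E\|^2=t$. From (13) and (14),

$$\|e^{-iHt}F_E-e^{-iEt}F_E\|=\|P_+(r\,h_E)\|\le\sqrt t.\tag{18}$$

Let $E\to\infty$ along a sequence with $\tau(E)\ge t'>t$. The unit vectors $F_E/\sqrt{\tau(E)}$ tend to zero pointwise in the upper half-plane, hence weakly. By (18), their images have norm at least $1-\sqrt{t/t'}$. So $e^{-iHt}$ is not compact, and it is not a norm limit of finite sums of any kind.

Next let $t>t_1>t_c$. The task is to find a route to infinity between the poles along which $1/r$ is not too large. Write $z=\xi+iy$ with $y>0$, and put

$$v(z)=\ln|r(z)|+t_1y\le t_1y.\tag{19}$$

This function is harmonic except at the zeros ${\cal E}_n^*$ of $r$. Since $\Gamma_n\to\infty$, the distance $d(\xi)$ from $\xi$ to the nearest pole tends to infinity with $|\xi|$. For $y<d$, Eq. (12) gives, with multiplicities,

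$$-\ln|r(z)|=\frac12\sum_n\ln\Big(1+\frac{2y\Gamma_n}{|z-{\cal E}_n^*|^2}\Big)\le\frac{y\,\tau(\xi)}{(1-y/d)^2}.$$

Hence, for each fixed $y$,

$$\liminf_{|\xi|\to\infty}v(\xi+iy)\ge(t_1-t_c)\,y.\tag{20}$$

Fix $Y\ge1$ and put $C=t_1Y$. Let $\cal O$ be the connected component of $\{v<C+1\}$ that contains the strip $0<y\le Y$. Let $S(Y)$ be the set of $n$ with ${\cal E}_n^*\in\cal O$. It includes all poles with $\Gamma_n\le2Y$, and we claim that it is finite.

Choose $y_1$ with $(t_1-t_c)y_1>C+1$. By (20), the far left and far right parts of the line $y=y_1$ lie in $\{v>C+1\}$. Suppose that they lie in different components of this set. Take the function equal to $v-C-1$ on the first component and zero elsewhere, the same for the second component, and $\max(-y,0)$. These three functions are subharmonic in the plane, non-negative, non-constant and $O(|z|)$. No two of them are positive at the same point.

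The subharmonic Denjoy–Carleman–Ahlfors theorem [16] states that, for $N\ge2$ non-negative, non-constant subharmonic functions with disjoint sets of positivity, the largest of their maxima on $|z|=R$ exceeds $cR^{N/2}$ for large $R$. With $N=3$ this is a contradiction.

The two half-lines can therefore be joined by a polygonal path in $\{v>C+1\}$. The resulting curve confines $\cal O$ to the union of the strip $y<y_1$ and a bounded set. This union holds only finitely many zeros of $r$, which proves the claim.

Now we estimate the contribution of the other poles. We use a smooth cut-off in place of a contour, a device familiar from the corona problem [14]. Fix a smooth $\zeta(s)$ equal to $1$ for $s\le0$ and to $0$ for $s\ge1/2$. Set $\chi=0$ in $\cal O$ and $\chi=\zeta(v-C)$ elsewhere. Since $v=C+1$ on the boundary of $\cal O$ in the upper half-plane, $\chi$ is smooth. It vanishes for $y\le Y$ and near the zeros labelled by $S(Y)$, and it equals $1$ near all other zeros. Where $\nabla\chi\neq0$ we have $v\ge C$, that is,

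$$1/|r|\le e^{t_1(y-Y)}.\tag{21}$$

Let $\Xi''=\zeta'^2$, with $\Xi(s)=0$ for $s\le0$. Then

$$|\nabla\chi|^2\le\nabla^2\,\Xi(v-C),\qquad0\le\Xi(v-C)\le c\,t_1y.$$

Take a unit square $Q$ at height $y\ge Y$, and let $Q'$ be the concentric square of side two. Multiply the first inequality by a fixed smooth non-negative bump that equals $1$ on $Q$ and is supported in $Q'$. Integrating by parts twice and using the Schwarz inequality, we obtain

$$\iint_Q|\nabla\chi|\,d\xi\,dy\le c\sqrt{t_1y}.\tag{22}$$

Let $F\in\cal K$, and let $G$ be a finite combination of resonant states, represented by a rational function. Put $G^\#(z)=G(z^*)^*$. The function $h=rFG^\#$ is analytic in the upper half-plane, and $\int|h(\xi+iy)|d\xi\le\|F\|\|G\|$ for every $y>0$. The mean value inequality bounds $\max_Q|h|$ by $c\iint_{Q'}|h|$. So along any horizontal row of unit squares,

$$\sum_Q\max_Q|h|\le c\,\|F\|\|G\|.\tag{23}$$

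By (14), $\langle F,e^{-iHt}\Pi_nG\rangle$ is $2\pi i$ times the residue of $e^{izt}FG^\#=e^{izt}h/r$ at ${\cal E}_n^*$. Only finitely many residues are non-zero. The Cauchy–Green formula gives

$$\sum_{n\notin S(Y)}\langle F,e^{-iHt}\Pi_nG\rangle=-2i\iint\frac{e^{izt}h}{r}\,\frac{\partial\chi}{\partial z^*}\,d\xi\,dy.$$

There is no term from infinity, since $|e^{izt}FG^\#|=O(e^{-ty}/|z|)$ for large $|z|$ in $y\ge1$. Divide the region $y\ge Y$ into rows of unit squares and use (21)–(23). The right side is then at most

$$c\,\|F\|\|G\|\,e^{-tY}\sum_{j\ge0}\sqrt{t_1(Y+j+1)}\;e^{-(t-t_1)j}.$$

Such $G$ are dense by (I). Hence, for every $\delta>0$,

$$\Big\|e^{-iHt}-\sum_{n\in S(Y)}e^{-iHt}\Pi_n\Big\|\le c(t_1,\delta)\,\sqrt Y\,e^{-tY},\qquad t\ge t_1+\delta.\tag{24}$$

The constant does not depend on the potential.

Finally, for $N=1,2,\dots$ take $t_1=t_c+1/N$ and $\delta=1/N$. Choose $Y\ge N$ so large that $S_N=S(Y)$ contains $S_{N-1}$ and the bound (24) is below $1/N$. Together with (18) and (II), this proves the main result.

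**(III)** *If $t_c<\infty$, there are finite sets $S_1\subset S_2\subset\cdots$, exhausting the poles and independent of $t$, such that*

$$e^{-iHt}=\lim_{N\to\infty}\sum_{n\in S_N}e^{-iHt}\Pi_n\tag{25}$$

*in operator norm for every $t>t_c$. For $0\le t<t_c$, no ordering or grouping converges to $e^{-iHt}$ in operator norm. For a convex wall obeying (15), $t_c=\pi/\omega$. In particular $t_c=0$ if $V/x^2\to\infty$, and $t_c=\infty$ if $V/x^2\to0$.*

The case of the potential (1) can be taken further. Put $\kappa=\sqrt E$, $p=\sqrt{E-V_1}$, $q=\sqrt{E+V_2}$, $s=\sqrt{V_1}$ and $u=\sqrt{V_2}$. As in Ref. [3], a pole occurs when $H^{(1)}_{ipa}(sae^{-x/a})$ matches $K_{iqb}(ube^{x/b})$ at $x=0$. By the connection formulas [11], these functions are proportional to $e_L^-+R_Le_L^+$ and $e_R^++R_Re_R^-$, where

$$e_L^\pm=e^{\pm ipx}\sum_{l\ge0}\frac{(-1)^l(sae^{-x/a}/2)^{2l}}{l!\,(1\mp ipa)_l},\qquad e_R^\pm=e^{\pm iqx}\sum_{l\ge0}\frac{(ube^{x/b}/2)^{2l}}{l!\,(1\pm iqb)_l},$$

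$$R_L=-e^{-\pi pa}\Big(\frac{sa}2\Big)^{-2ipa}\frac{\Gamma(1+ipa)}{\Gamma(1-ipa)},\qquad R_R=-\Big(\frac{ub}2\Big)^{-2iqb}\frac{\Gamma(1+iqb)}{\Gamma(1-iqb)}.$$

There are no large poles with $-\pi/2\le\arg\kappa\le-\pi/4$. Indeed, when the orders $ipa$ and $iqb$ are at least $1/4$ away from the integers, the sums are $1+O(1/\kappa)$, and $R_L$, $R_R$ grow faster than any exponential. So $e_L^++e_L^-/R_L$ and $e_R^-+e_R^+/R_R$ have value $1+o(1)$ at $x=0$, with slopes $i\kappa[1+o(1)]$ and $-i\kappa[1+o(1)]$. Each is analytic in its order, so the maximum principle extends these estimates to the omitted discs. The slopes cannot match.

For $|\arg\kappa|\le\pi/4$, the series give asymptotic expansions in $1/\kappa$. Their coefficients are fixed by the Riccati equation:

$$\frac{(e^\pm)'}{e^\pm}=\pm i\kappa+\frac{V}{\pm2i\kappa}-\frac{V'}{(\pm2i\kappa)^2}+\frac{V''-V^2}{(\pm2i\kappa)^3}+O(\kappa^{-4}).$$

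Let $V^{(j)}$ be the first derivative of $V$ that jumps at the origin, and let $\Delta$ be its jump. Thus $j=1$ if $V_1/a\ne V_2/b$, and $j=2$ otherwise. With $\rho=\Delta(2i\kappa)^{-j-2}$, the matching condition is

$$c_0-c_1\rho R_R+(-1)^jc_2\,\rho R_L-c_3R_LR_R=0,\tag{26}$$

where each $c_i$ is analytic and equals $1+O(1/\kappa)$. Stirling's formula gives

$$R_R\sim-i\,e^{2ib\kappa\ln(2\kappa/eu)},\qquad R_L\sim-i\,e^{2ia\kappa\ln(2\kappa/es)-\pi a\kappa}.$$

Write $\kappa=\sigma-i\eta$. For $\eta\le\sqrt{|\kappa|}$, both $R_L$ and $R_LR_R$ are exponentially small, and (26) reads $\rho R_R=1+o(1)$. For $\eta\ge\sqrt{|\kappa|}$, $|R_R|$ exceeds every power of $|\kappa|$, and (26) reads $R_L/\rho=-1+o(1)$. These conditions have the form $e^{i\Theta}=1+o(1)$, with

$$\Theta_1=2b\kappa\ln(2\kappa/eu)+i(j+2)\ln\kappa+\text{const},$$

$$\Theta_2=2a\kappa\ln(2\kappa/es)+i\pi a\kappa-i(j+2)\ln\kappa+\text{const}.$$

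For large $\sigma$, each $\Theta$ has $\mathrm{Re}\,\Theta'>0$ and is therefore one-to-one. Since $\arg\Theta=\arg\kappa+o(1)$, it takes all large positive values. Rouché's theorem in the variable $\Theta$ gives one simple root at $\Theta=2\pi n+o(1)$ for each large $n$, and no others.

The imaginary parts give $\eta\to(j+2)/2b$ in the first case and $\eta\sim\pi\sigma/(2\ln\sigma)$ in the second. Both lie well inside their respective regions. The real parts give $\sigma$. Since $E_n=\sigma^2-\eta^2$ and $\Gamma_n=4\sigma\eta$, the two strings are

$$E_n\sim\Big(\frac{\pi n}{b\ln n}\Big)^2,\qquad\Gamma_n\sim\frac{2(j+2)}{b}\sqrt{E_n},\tag{27}$$

$$E_n\sim\Big(\frac{\pi n}{a\ln n}\Big)^2,\qquad\Gamma_n\sim\frac{4\pi E_n}{\ln E_n}.\tag{28}$$

Neighboring values of $\kappa$ on a string are at least $c/\ln n$ apart, and the strings diverge from each other. So distinct large poles are more than a unit distance apart in energy.

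For a simple pole, continuing (8) to $z={\cal E}_n$ gives $\int\phi_n^2dx=i/\mathrm{Res}\,r$. Hence $\|\Pi_n\|=|\mathrm{Res}\,r|/\Gamma_n$, and by (12), with multiplicities,

$$2\ln\|\Pi_n\|=\sum_{l\ne n}\ln\Big(1+\frac{\Gamma_n\Gamma_l}{|{\cal E}_n-{\cal E}_l|^2}\Big).\tag{29}$$

If $|{\cal E}_l-{\cal E}_n|\ge\Gamma_n/4$, then $|E_n-{\cal E}_l|\le3|{\cal E}_n-{\cal E}_l|$. These terms therefore total at most $9\Gamma_n\tau(E_n)$. Each remaining pole adds at least $8/(9\Gamma_n)$ to $\tau(E_n)$. So there are at most $9\Gamma_n\tau(E_n)/8$ of them, and each adds $O(\ln\Gamma_n)$ to (29).

The estimates leading to (II) give $\tau(E)=O(E^{-1/2}\ln E)$ for this potential. Hence $\ln\|\Pi_n\|=o(\Gamma_n)$. Also $\Gamma_n\ge cn/\ln n$ on each string, so $\sum\|\Pi_n\|e^{-\Gamma_nt/2}$ converges for every $t>0$. We conclude:

**(IV)** *For the potential (1), all but finitely many poles are simple and lie on the two strings (27) and (28). For every $t>0$ the series (2) converges absolutely in operator norm, without grouping. At a multiple pole, if there is one, its term is to be read as $e^{-iHt}\Pi_ng$.*

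The string (27) comes from reflection at the junction, by the mechanism known for cut-off potentials [17]. The broader string (28) was not identified in Ref. [3]. It is related to the zeros of the Hankel function in its order [18].

**Table I.** Consequences of (I)–(V) for some rising potentials.

| Potential | Resonant states | $t_c$ |
|---|---|---|
| Eq. (1) | normalizable, complete | $0$, no grouping needed |
| $x^{2n+1}$, $\lvert x\rvert x^{2n+1}$ ($n\ge1$); $x^2/4+\lambda x^3$ ($\lambda>0$) | normalizable, complete | $0$ |
| $x^3$ on the left, $\omega^2x^2/4$ on the right | normalizable, complete | $\pi/\omega$ |
| $x^3$ on the left, $x$ on the right | normalizable, complete | $\infty$ |
| $x\lvert x\rvert$ | not normalizable; bounded only if $\Gamma_n\le2$ | not applicable |

It remains to see where catastrophe begins. We keep (3) and $U\to\infty$, but drop convexity and (4). At $E={\cal E}_n$, define the flight time

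$$T(x)=\int_x^{-\ell}\frac{dx'}{2\,\mathrm{Re}\,k}.$$

Since $4\,\mathrm{Re}\,k\;\mathrm{Im}\,k=-\Gamma_n$, the two solutions (5) have squared moduli of order $U^{-1/2}e^{\pm\Gamma_nT}$. If $T$ is bounded, the resonant state is $f_{\rm out}$, whose squared modulus is of order $U^{-1/2}$. If $T\to\infty$, the smaller solution has vanishing flux at $-\infty$. The resonant state has flux $-\Gamma_n\int_x^\infty|\phi_n|^2$, which does not tend to zero, so it contains the larger solution. In both cases, up to factors bounded above and below,

$$|\phi_n(x)|^2\asymp U(x)^{-1/2}e^{\Gamma_nT(x)},\qquad x\to-\infty.\tag{30}$$

Since $|T'|\asymp U^{-1/2}$, we obtain:

**(V)** *A resonant state is normalizable if and only if the escape time is finite. It is free of catastrophe if and only if $\Gamma_nT-\tfrac12\ln U$ is bounded above.*

Eq. (30) makes precise the time-of-flight picture of Refs. [19,1,4]. For $U=|x|^\alpha$, every resonant state tends to zero if $\alpha>2$, which proves the expectation of Ref. [3]. Every one is catastrophic if $0<\alpha<2$. For the odd parabola, $|\phi_n|^2\asymp|x|^{\Gamma_n/2-1}$, in agreement with Ref. [1]. Of the poles tabulated there, only the lowest has $\Gamma_n<2$. The absence of catastrophe for the odd parabola, discussed in Ref. [3], thus fails for the higher states.

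The critical time has a simple meaning. A fast particle spends almost no time on the falling side, but spends half a period in a harmonic wall. Before that time, wave packets of arbitrarily high energy can remain inside, and no finite set of modes describes them all. After it, the resonances describe every wave packet. We have not decided the borderline $t=t_c>0$, nor when grouping can be dropped beyond the potential (1). For $t<t_c$, the series may still converge for particular wave packets.

---

[1] E. M. Ferreira and J. Sesma, arXiv:1401.6313.

[2] Z. Ahmed, S. Pavaskar and L. Prakash, arXiv:1408.0231.

[3] Z. Ahmed, L. Prakash and S. Pavaskar, arXiv:1408.2367.

[4] E. M. Ferreira and J. Sesma, arXiv:1711.08818; see also arXiv:1601.02786, and Z. Ahmed and H. F. Jones, arXiv:2102.06095.

[5] U. D. Jentschura, A. Surzhykov, M. Lubasch and J. Zinn-Justin, J. Phys. A **41**, 095302 (2008). For a recent use of resonance expansions, see O. Janssen, M. Kleban and C. Norton, arXiv:2605.04139.

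[6] P. Siegl and D. Krejčiřík, arXiv:1208.1866.

[7] B. P. Allakhverdiev, Math. USSR-Izv. **36**, 247 (1991).

[8] P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, 1967); N. K. Nikolski, *Treatise on the Shift Operator* (Springer, 1986).

[9] V. B. Lidskii, Trudy Moskov. Mat. Obshch. **11**, 3 (1962).

[10] E. B. Davies, arXiv:math/0307061; E. B. Davies and A. B. J. Kuijlaars, J. London Math. Soc. **70**, 420 (2004).

[11] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chs. 6 and 7; M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Oxford, 1989), Ch. 2.

[12] J. Weidmann, *Spectral Theory of Ordinary Differential Operators* (Springer, 1987).

[13] F. T. Smith, Phys. Rev. **118**, 349 (1960).

[14] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chs. II and VIII.

[15] L. Rizzi, O. F. Piattella, S. L. Cacciatori and V. Gorini, arXiv:1102.2994.

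[16] M. Heins, J. Analyse Math. **7**, 53 (1959); W. K. Hayman, *Subharmonic Functions*, Vol. 2 (Academic Press, 1989), Ch. 8.

[17] T. Regge, Nuovo Cimento **8**, 671 (1958); M. Zworski, J. Funct. Anal. **73**, 277 (1987).

[18] J. B. Keller, S. I. Rubinow and M. Goldstein, J. Math. Phys. **4**, 829 (1963).

[19] G. García-Calderón and R. Peierls, Nucl. Phys. A **265**, 443 (1976).
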